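\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\HS}{\mathcal{HS}}
\newcommand{\HShb}{\mathcal{HS}^{\Box}_{\mathit{horn}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Bb}{\bar{\mathsf{B}}}
\newcommand{\Eb}{\bar{\mathsf{E}}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\bg}{\mathsf{beg}}
\newcommand{\en}{\mathsf{end}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\same}{\mathsf{same}}
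\newcommand{\step}{\mathsf{step}}

\title{A Dichotomy of Timelines for Horn Formulas\\ of the Halpern-Shoham Interval Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the standard irreflexive semantics, satisfiability of Horn formulas with boxes in the Halpern-Shoham logic is known to be P-complete over dense linear orders and undecidable over discrete ones. We extend these two results to a dichotomy for all non-empty classes of linear orders, or of countable linear orders, defined by a monadic second-order sentence. Satisfiability is P-complete if the class has finitely many members up to elementary equivalence, each finite or $\aleph_0$-categorical, and it is undecidable otherwise. For a class defined by a first-order sentence, it is P-complete if there are finitely many countable models, and $\Pi^0_1$-complete if there are infinitely many. Definability cannot be dropped: over single countable orders the problem takes every Turing degree, and it can be decidable without being tractable.
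\end{abstract}

\section{Introduction}

This paper asks over which timelines one can reason efficiently with Horn formulas of the interval temporal logic $\HS$ of Halpern and Shoham~\cite{HS}. Formulas of $\HS$ are evaluated at intervals of a linear order, and there is a modal operator for each of Allen's twelve relations $\R$ between distinct intervals~\cite{Allen}. The full logic is undecidable over all the usual timelines. Its fragment $\HShb$ has literals $\lambda$ and formulas $\varphi$ given by
\[
\lambda ::= \top \mid \bot \mid p \mid [\R]\lambda,
\qquad
\varphi ::= \lambda \mid [\mathsf U](\lambda_1\land\dots\land\lambda_k\to\lambda)\mid \varphi_1\land\varphi_2,
\]
where $[\mathsf U]$ ranges over all intervals. The earlier work closest to ours is the following.
\begin{itemize}
\item \emph{Horn formulas with diamonds.} Bresolin, Mu\~noz-Velasco and Sciavicco~\cite{BMS} proved that the Horn fragment with boxes and diamonds is undecidable. Bresolin, Kurucz, Mu\~noz-Velasco, Ryzhikov, Sciavicco and Zakharyaschev~\cite{B17} showed that diamonds alone suffice, over any class that contains an infinite order.
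\item \emph{Boxes under the reflexive semantics.} If $<$ is weakened to $\le$ in Allen's relations, then $\HShb$ is P-complete over $\mathbb Z$~\cite{AKRZ} and, indeed, over every non-empty class of orders~\cite{B17}. The fragment has been applied to querying temporal data~\cite{K16}.
\item \emph{Boxes under the irreflexive semantics.} Here the timeline matters. By the central result of~\cite{B17}, $\HShb$ is P-complete over any non-empty class of dense orders, but undecidable over the finite orders and over any class of discrete orders with an infinite member. Wa{\l}\k{e}ga~\cite{W18} later showed that P-hardness over dense orders holds already for binary clauses.
\end{itemize}

The last item says nothing about timelines that are neither dense nor discrete. Consider the Cantor set and the `working hours' timeline $\bigcup_{n\in\mathbb Z}[2n,2n+1]$. Both are closed subsets of $\mathbb R$ with infinitely many pairs of consecutive points and no three consecutive points. We shall see that $\HShb$ is tractable over the first and undecidable over the second.

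\paragraph{Our contribution.}
Let $\Sat(\CC)$ be the satisfiability problem for $\HShb$ over a non-empty class $\CC$ of linear orders, under the irreflexive semantics. Call $\CC$
\begin{itemize}
\item \emph{small} if its members have only finitely many first-order theories, each of which is $\aleph_0$-categorical or the theory of a finite order;
\item \emph{definable} if it consists of all the linear orders, or of all the countable linear orders, that satisfy some monadic second-order (MSO) sentence.
\end{itemize}
Our main result, Theorem~\ref{t:main}, is that \emph{for definable $\CC$, the problem $\Sat(\CC)$ is P-complete if $\CC$ is small and undecidable otherwise.}

The proof sorts all classes, definable or not, into the three cases of Table~\ref{tab}. Here $\Int(\CC)$ is the set of finite or $\aleph_0$-categorical types of closed intervals in members of $\CC$, and $\Int_k(\CC)$ consists of those that can be built with at most $k$ nested shuffles (see Section~\ref{s:defs}). The dense classes of~\cite{B17} belong to the first row, and its undecidable discrete classes to the second row with $k=0$. The third row shows that the dichotomy is false for arbitrary classes, and even for single orders.

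\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
The class $\CC$ & $\Sat(\CC)$\\
\hline\hline
$\Int(\CC)$ is finite, that is, $\CC$ is small & P-complete (Thm.~\ref{t:P})\\
\hline
$\Int_k(\CC)$ is infinite for some $k$ & undecidable (Thms.~\ref{t:ruler}, \ref{t:find})\\
\hline
neither; never the case for definable $\CC$ (Thm.~\ref{t:pump}) & every Turing degree occurs (Thm.~\ref{t:wild})\\
\hline
\end{tabular}
\caption{$\HShb$-satisfiability under the irreflexive semantics.}\label{tab}
\end{table}

The upper bound is the zone method of~\cite{B17}, with first-order types as zones. Most of the work goes into the other two rows. It draws on the condensation arguments of L\"auchli and Leonard~\cite{LL} and Rosenstein~\cite{R69}, on Stavi's theorem~\cite{GHR,Rab}, and on the composition method~\cite{Sh}.

\section{Semantics and notation}\label{s:defs}

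Linear orders are non-empty, and `countable' includes `finite'. An \emph{interval} of an order $T$ is a pair $\an{x,y}$ with $x\le y$; it is \emph{punctual} if $x=y$. As in~\cite{B17}, $\an{x,y}$ is related to $\an{u,v}$ by
\begin{align*}
\mathsf A&\ \text{ if } y=u<v, & \B&\ \text{ if } x=u,\ v<y, & \E&\ \text{ if } x<u,\ v=y,\\
\mathsf D&\ \text{ if } x<u,\ v<y, & \mathsf L&\ \text{ if } y<u, & \mathsf O&\ \text{ if } x<u<y<v,
\end{align*}
and by $\bar{\mathsf A}$ if $u<v=x$. The relations $\Bb,\Eb,\bar{\mathsf D},\bar{\mathsf L},\bar{\mathsf O}$ are the respective converses. A valuation assigns a set of intervals to each variable, and $[\R]$ and $\an{\R}$ have their usual Kripke semantics. A formula is \emph{$\an{a,b}$-satisfiable in $T$} if it is true at $\an{a,b}$ under some valuation. It belongs to $\Sat(\CC)$ if this holds for some $T\in\CC$ and some $a\le b$ in $T$.

\paragraph{Programs.}
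A \emph{positive formula} is built from variables, $\top$ and $\bot$ by $\land$, $\lor$ and the boxes and diamonds of $\B,\Bb,\E,\Eb$. By duality, we may use negation freely in variable-free subformulas. The formula $\pt=[\B]\bot$ defines the punctual intervals.

A \emph{program} is a finite set of rules $\psi\to h$, where $\psi$ is positive and $h$ is a variable or $\bot$. It is $\an{a,b}$-satisfiable in $T$ if some valuation makes all the rules true everywhere and a distinguished variable $\init$ true at $\an{a,b}$. It is \emph{flat} if each body $\psi$ is $[\R]p$, $\an{\R}p$ or a possibly empty conjunction of variables.

\begin{lemma}\label{l:prog}
$\HShb$-formulas, programs and flat programs can be translated into one another in polynomial time, preserving $\an{a,b}$-satisfiability in every order.
\end{lemma}
\begin{proof}
To flatten a program, name its subformulas by fresh variables; a disjunction gets two rules and $\bot$ gets none. A flat program gives a formula because $\an{\R}p\to h$ holds everywhere iff $p\to[\bar\R]h$ does.

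Given a formula, naming its subliterals leaves the conjunct $\init$, propositional clauses, and clauses $[\R]p\to q$ and $p\to[\R]q$. Writing `;' for composition and `?' for tests, we have
\[
\mathsf D=\B;\E,\quad \bar{\mathsf D}=\Bb;\Eb,\quad \mathsf A=(\pt?\cup(\E;\pt?));\Bb,\quad \mathsf L=\mathsf A;\E,\quad \mathsf O=\E;\neg\pt?;\Bb,
\]
and $\bar{\mathsf A},\bar{\mathsf L},\bar{\mathsf O}$ are the mirror images of the last three. So both $[\R]p$ and `being an $\R$-successor of a $p$-interval' are expressed by positive formulas.
\end{proof}

From now on we work with programs. By monotonicity, there is a least valuation that makes $\init$ true at $\an{a,b}$ and satisfies the rules whose heads are variables. Following~\cite{B17}, we call it the \emph{canonical model}. The program is $\an{a,b}$-satisfiable iff this model also satisfies the rules with head $\bot$. The canonical model is invariant under all automorphisms of $T$ that fix $a$ and $b$.

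\paragraph{Linear orders.}
Let $(Y_i)$ be a non-empty countable family of orders. Colour $\mathbb Q$ by the indices $i$ so that every colour is dense, and replace each rational of colour $i$ by a \emph{copy} of $Y_i$. The result is unique up to isomorphism and is called the \emph{shuffle} $\sh(Y_i)_i$ of the \emph{constituents} $Y_i$. We write $X\sqsubseteq Y$ if $X$ is isomorphic to a convex subset of $Y$. We often use the following property.
\begin{itemize}
\item[(S)] If a convex subset $X$ of a shuffle $D$ meets two copies, then $X$ contains a whole copy of every constituent, and $D\sqsubseteq X$.
\end{itemize}
A \emph{term order} is an order obtained from the one-point order by finitely many sums $+$ and shuffles with finitely many constituents. We write $\equiv$ for elementary equivalence and $\equiv_d$ for agreement on MSO sentences of quantifier depth at most $d$. We need three classical facts.
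\begin{itemize}
\item[(F1)] A countable order is finite or $\aleph_0$-categorical iff it is a term order, and the theory of every term order is finitely axiomatisable~\cite{R69,Rubin}. By the Ryll-Nardzewski theorem, such a theory has finitely many $n$-types for each $n$, all isolated, and every automorphism-invariant relation on a term order is first-order definable.
\item[(F2)] A complete theory of linear orders has either one or continuum many countable models up to isomorphism~\cite{Rubin}.
\item[(F3)] The relation $\equiv_d$ has finitely many classes. Both $\equiv$ and $\equiv_d$ are preserved when the summands of an ordered sum $\sum_{j\in J}X_j$ are replaced by equivalent ones. If $J$ is dense without endpoints, every $X_j$ is elementarily equivalent to one of $Y_1,\dots,Y_m$, and every $Y_i$ occurs densely, then $\sum_{j\in J}X_j\equiv\sh(Y_1,\dots,Y_m)$. See~\cite{LL,R82,Sh}.
\end{itemize}

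Let $H_0$ be the class of finite orders. Let $H_{k+1}$ consist of the finite sums whose summands are members of $H_k$ or shuffles of finitely many members of $H_k$. The \emph{rank} of a term order is the least $k$ for which it lies in $H_k$. A shuffle of finitely many members of $H_k$ is \emph{proper of rank $k+1$} if it is not in $H_k$. Thus every member of $H_{k+1}$ is a finite sum of \emph{pieces}, each a member of $H_k$ or a proper shuffle of rank $k+1$. In any order, put $x\approx_k y$ if the closed interval between $x$ and $y$ is in $H_k$.

\begin{lemma}\label{l:rank}
\textup{(i)} $H_k$ is closed under finite sums and non-empty convex subsets. Hence $\approx_k$ is an equivalence relation with convex classes.

\textup{(ii)} If a proper shuffle of rank $k+1$ is convex in $T$, then its copies are $\approx_k$-classes of $T$.

\textup{(iii)} The $\approx_k$-classes of a member of $H_{k+1}$ lie in $H_k$ and have finitely many isomorphism types.
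\end{lemma}
\begin{proof}
For (i), use induction on $k$. A convex subset of a shuffle $D$ either lies in one copy, or is isomorphic to $D$ with possibly a convex part of a copy added at each end. For (ii), a closed interval from a point of a copy to a point outside that copy meets two copies. By (S) and (i), it is not in $H_k$. For (iii), merge adjacent pieces from $H_k$ and apply~(ii).
\end{proof}

For a set $\Gamma$ of isomorphism types from $H_k$, call an order \emph{$(k,\Gamma)$-uniform} if all its $\approx_k$-classes have types in $\Gamma$ and every type in $\Gamma$ occurs between any two distinct classes. A countable $(k,\Gamma)$-uniform order without a first or last class is isomorphic to $\sh(\Gamma)$.

Finally, let $\Int(\CC)$ be the set of term orders, up to isomorphism, that are elementarily equivalent to a closed interval of a member of $\CC$. Put $\Int_k(\CC)=\Int(\CC)\cap H_k$. Finite axiomatisability has two consequences. First, $\Int(\CC)$ does not change when the members of $\CC$ are replaced by elementarily equivalent orders. Second, if a term order $X$ is elementarily equivalent to a convex subset of a member of $\CC$, then all closed intervals of $X$ are in $\Int(\CC)$. Note also that a term order has finitely many closed intervals up to isomorphism, by (F1). So $\Int(\CC)$ is finite whenever $\CC$ is small.

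\section{Tractability of $\HShb$}

\begin{theorem}[small classes]\label{t:P}
If $\CC$ is non-empty and small, then $\Sat(\CC)$ is \textup{P}-complete.
\end{theorem}
\begin{proof}
Fix $T\in\CC$ and $a\le b$ in $T$. Partition the intervals $\an{x,y}$ into \emph{zones} according to the first-order type of $(a,b,x,y)$. By (F1), there are finitely many zones, and each is defined by a formula. The interval $\an{a,b}$ forms a zone on its own.

Put $\zeta\,\R\,\zeta'$ if some interval in the zone $\zeta$ has an $\R$-successor in the zone $\zeta'$. Having such a successor is a first-order property of $(a,b,x,y)$, so then every interval in $\zeta$ has one. It follows that the modal operators map unions of zones to unions of zones, and that they can be evaluated in the finite frame $\mathfrak Z$ of zones. Hence the iteration that produces the canonical model of a program $\Pi$ can be carried out in $\mathfrak Z$, where it stops after at most $|\mathfrak Z|\cdot|\Pi|$ rounds.

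The frame $\mathfrak Z$ and the zone of $\an{a,b}$ are determined by the type of $(a,b)$, and only finitely many such types are realised in $\CC$. So it suffices to run the iteration on a fixed finite list of finite frames. P-hardness is inherited from propositional Horn logic.
\end{proof}

\begin{example}
Write $n$ for the $n$-element order. By (F3), the Cantor set is elementarily equivalent to $1+\sh(1,2)+1$, and the lexicographic product $\mathbb R\times\{0,1\}$ to $\sh(2)$. So $\HShb$ is tractable over both.
\end{example}

\section{Lower bounds}

\subsection{Methodology}

A timeline outside the first row of Table~\ref{tab} need not have long sequences of consecutive points. We therefore count with convex sets. A \emph{ruler} for $\CC$ is a pair of variable-free formulas $\same$ and $\step$ such that every $T\in\CC$ has a partition into convex sets, called \emph{units}, with the following properties:
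\begin{itemize}
\item $\same$ holds at $\an{x,y}$ iff $x$ and $y$ lie in the same unit;
\item $\step$ holds at $\an{x,y}$ iff the unit of $y$ is the immediate successor of the unit of $x$;
\item for every $n$, some member of $\CC$ has $n$ consecutive units.
\end{itemize}
We show that a ruler makes $\Sat(\CC)$ undecidable (Section~\ref{s:undec}), that there is a ruler whenever some $\Int_k(\CC)$ is infinite (Section~\ref{s:find}), and that this is the case for every definable class that is not small (Section~\ref{s:def}).

We identify a point $x$ with the interval $\an{x,x}$. If $\alpha$ defines a set of points, then
\[
\bg(\alpha)=\alpha\lor\an{\B}\alpha\qquad\text{and}\qquad \en(\alpha)=\alpha\lor\an{\E}\alpha
\]
define the intervals that begin, respectively end, in this set. If $\rho$ is read as a binary relation on points, then the image and the preimage of $\alpha$ under $\rho$ are defined by the positive formulas
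\begin{align*}
\rho[\alpha]&=\pt\land(\theta\lor\an{\Eb}\theta), &&\text{where }\theta=\rho\land\bg(\alpha),\\
\rho^{-1}[\alpha]&=\pt\land(\theta'\lor\an{\Bb}\theta'), &&\text{where }\theta'=\rho\land\en(\alpha).
\end{align*}

\subsection{Register machines}

A \emph{machine} has finitely many states and one register, which holds a positive integer. It starts in a state $q_0$ with value $1$, and it has two halting states $\mathit{acc}$ and $\mathit{rej}$. Every other state carries one of the following instructions, with $c\in\{2,3\}$:
\begin{itemize}
\item multiply by $c$ and go to $q'$;
\item if $c$ divides the value, then divide by $c$ and go to $q'$; otherwise go to $q''$.
\end{itemize}
These machines simulate two-counter machines, storing the counters $i,j$ as $2^i3^j$~\cite{Minsky}. Hence no decidable set contains all accepting machines and no rejecting machine, and the set of machines that do not reject is $\Pi^0_1$-hard.

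\subsection{Undecidability}\label{s:undec}

\begin{theorem}[classes with a ruler]\label{t:ruler}
If $\CC$ has a ruler, then $\Sat(\CC)$ is undecidable. If, moreover, some member of $\CC$ has an infinite ascending sequence of consecutive units, then $\Sat(\CC)$ is $\Pi^0_1$-hard.
\end{theorem}
\begin{proof}
Given a machine $\cM$, we build a program $\Pi_\cM$ and describe its canonical model over an arbitrary $T\in\CC$. The first rule, $\init\land\neg\pt\to\bot$, allows us to assume that the initial interval is a point $a$. Let $K_1$ be the unit of $a$, and let $K_{n+1}$ be the immediate successor of $K_n$ for as long as there is one. Let $N\le\infty$ be the number of these units. The formulas
\[
\kappa_1=\same[\init]\lor\same^{-1}[\init],\qquad \kappa_2=\step[\kappa_1],\qquad \kappa_3=\step[\kappa_2]
\]
define $K_1,K_2,K_3$, or the empty set if the unit does not exist. The rules
\[
\kappa_1\to r_1,\qquad \step[r_j]\to r_{j+1}\qquad(j\in\mathbb Z/6\mathbb Z)
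\]
make $r_j$ the union of the $K_n$ with $n\equiv j\pmod 6$.

Next we move rectangles $K_n\times K_m$ by one unit. The following formulas combine the nw-next trick of~\cite{B17} with a colouring as in the chessboard trick (see~\cite{RZ,B17}):
\begin{align*}
\mathsf{up}(\psi)&=\bigvee_j\Bigl(\en(r_{j+1})\land\an{\B}\bigl(\psi\land\en(r_j)\bigr)\land[\B]\bigl(\psi\lor\an{\Bb}\psi\lor\en(r_{j+1})\bigr)\Bigr),\\
\mathsf{right}(\psi)&=\bigvee_j\Bigl(\bg(r_{j+1})\land\an{\Eb}\bigl(\psi\land\bg(r_j)\bigr)\land[\Eb]\bigl(\psi\lor\an{\E}\psi\lor\bg(r_{j+1})\bigr)\Bigr).
\end{align*}

\begin{claim}\label{c:shift}
Suppose $\psi$ defines $\bigcup_{n\in I}K_n\times K_{f(n)}$, where $f$ is injective and $n<f(n)\le N$. Then $\mathsf{up}(\psi)$ defines the union of the sets $K_n\times K_{f(n)+1}$ with $n\in I$ and $f(n)<N$. If $f(n)\ge n+2$ for all $n\in I$, then $\mathsf{right}(\psi)$ defines $\bigcup_{n\in I}K_{n+1}\times K_{f(n)}$.
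\end{claim}
\begin{proof}
Consider the $j$th disjunct of $\mathsf{up}(\psi)$ at $\an{x,y}$. Its first two conjuncts say that $x\in K_n$ and $y\in K_m$, where $n\in I$, $m>f(n)$, $f(n)\equiv j$ and $m\equiv j+1$. The third says that all points after $K_{f(n)}$ and before $y$ satisfy $r_{j+1}$. This is true if $m=f(n)+1$. Otherwise it fails at the points of $K_{f(n)+2}$.

Likewise, the first two conjuncts in $\mathsf{right}(\psi)$ say that $y\in K_{f(n)}$ and $x\in K_m$, where $n\in I$, $m>n$, $n\equiv j$ and $m\equiv j+1$. The third then holds iff $m=n+1$.
\end{proof}

For $c\in\{2,3\}$, add the rules
\[
\bg(\kappa_1)\land\en(\kappa_c)\to m_c,\qquad \mathsf{right}(\mathsf{up}^c(m_c))\to m_c .
\]
By Claim~\ref{c:shift}, the union of the sets $K_n\times K_{cn}$ with $cn\le N$ is closed under these rules, and each of these sets is derived, by induction on $n$. So $m_c$ defines this union.

Now take a variable $s_q$ for each state $q$. Add $\kappa_1\to s_{q_0}$ and $s_{\mathit{rej}}\to\bot$, together with
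\begin{align*}
&m_c[s_q]\to s_{q'} &&\text{if $q$ multiplies by $c$},\\
&m_c^{-1}[s_q]\to s_{q'}\quad\text{and}\quad s_q\land r_j\to s_{q''}\ \ (c\nmid j) &&\text{if $q$ divides by $c$}.
\end{align*}
Then $s_q$ is the union of those $K_n$ for which $\cM$ reaches state $q$ with value $n$ before its value ever exceeds $N$.

It remains to make sure that $\cM$ does not run out of units. The formula $\mathsf{last}=\bigvee_j r_j\land\neg\an{\Bb}\step$ defines $K_N$ if $N$ is finite, and the empty set otherwise. Put
\[
\mathsf{tail}=\mathsf{last}\lor\step^{-1}[\mathsf{last}]\lor\step^{-1}[\step^{-1}[\mathsf{last}]]
\]
and add the rules
\[
\kappa_1\land\mathsf{tail}\to\bot,\qquad \bg(m_3^{-1}[\mathsf{tail}])\land\en(s_q)\to\bot\quad\text{for all }q.
\]
The first is violated iff $N\le3$. If $4\le N<\infty$, then $m_3^{-1}[\mathsf{tail}]$ defines $K_{\lfloor N/3\rfloor}$. The first value of $\cM$ that is at least $\lfloor N/3\rfloor$, if there is one, is at most $N$, and so is recorded by some $s_q$. Therefore $\Pi_\cM$ is $\an{a,a}$-satisfiable in $T$ iff $N\ge4$, $\cM$ does not reject, and all values of $\cM$ are less than $\lfloor N/3\rfloor$ (read as $\infty$ if $N=\infty$).

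If $\cM$ rejects, then $\Pi_\cM$ is not satisfiable over $\CC$. If $\cM$ accepts, then its values are bounded, and $\Pi_\cM$ is satisfiable over $\CC$ because $N$ can be made arbitrarily large. Hence $\Sat(\CC)$ is undecidable. If $N=\infty$ is possible, then $\Pi_\cM$ is satisfiable over $\CC$ iff $\cM$ does not reject.
\end{proof}

\subsection{Finding rulers}\label{s:find}

Stavi's theorem~\cite{GHR,Rab} states that, over all linear orders, every first-order formula with one free variable is equivalent to a temporal formula with the strict connectives $\mathsf{Until}$ and $\mathsf{Until}^s$ and their mirror images. Here $\alpha\,\mathsf{Until}^s\,\gamma$ holds at $x$ if there is a gap $g>x$ such that $\alpha$ holds between $x$ and $g$, $\alpha$ fails arbitrarily soon after $g$, and $\gamma$ holds between $g$ and some later point.

\begin{lemma}\label{l:stavi}
\textup{(i)} For every first-order formula $\sigma(x)$, some variable-free formula defines the set of points satisfying $\sigma$ in every order.

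\textup{(ii)} Suppose that finitely many first-order formulas define a colouring of the points of each $T\in\CC$. If members of $\CC$ contain arbitrarily long finite sequences of consecutive maximal monochromatic convex sets, then $\CC$ has a ruler.
\end{lemma}
\begin{proof}
(i) We translate temporal formulas. Truth becomes $\pt$, and negation is taken relative to $\pt$. Put $\chi=[\B](\pt\lor\en(\alpha))$ and $\xi=\pt\lor(\chi\land\en(\alpha))$. At $\an{x,y}$, these say that $\alpha$ holds on $(x,y)$ and on $(x,y]$, respectively. Then $\alpha\,\mathsf{Until}\,\gamma$ becomes $\pt\land\an{\Bb}(\chi\land\en(\gamma))$, and $\alpha\,\mathsf{Until}^s\,\gamma$ becomes
\[
\pt\land\an{\Bb}\xi\land[\Bb](\xi\to\an{\Bb}\xi)\land[\Bb](\neg\xi\to\an{\B}\neg\xi)\land\an{\Bb}\bigl(\neg\xi\land[\B](\xi\lor\en(\gamma))\bigr).
\]
Indeed, this says that the points $y>x$ with $\xi$ at $\an{x,y}$ form a non-empty set without a maximum, that the remaining $y>x$ form a non-empty set without a minimum, and that $\gamma$ holds on a non-empty initial segment of the latter. The mirror images are symmetric.

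(ii) By (i), the colours are defined by variable-free formulas $\alpha_i$. Put $\beta_{ij}=\bg(\alpha_i)\land\en(\alpha_j)$, and let $\Box\psi=\psi\land[\B]\psi\land[\E]\psi\land[\B][\E]\psi$, which says that $\psi$ holds at all subintervals. Take
\[
\same=\Box\bigvee_i\beta_{ii},\qquad \step=\bigvee_{i\ne j}\bigl(\beta_{ij}\land\Box(\beta_{ii}\lor\beta_{ij}\lor\beta_{jj})\bigr).\qedhere
\]
\end{proof}

\begin{theorem}[arbitrary classes]\label{t:find}
\textup{(i)} If $\Int_k(\CC)$ is infinite for some $k$, then $\CC$ has a ruler.

\textup{(ii)} If $\Int(\CC)$ is finite, then $\CC$ is small.
\end{theorem}
\begin{proof}
The hypotheses and the conclusions depend only on the first-order theories of the members of $\CC$. So we may assume that all members are countable. Consider the statement
\begin{itemize}
\item[$(*)_k$] the $\approx_k$-classes of the members of $\CC$ lie in $H_k$ and have finitely many isomorphism types altogether.
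\end{itemize}
It implies that $\Int_k(\CC)$ is finite.

\begin{claim}\label{c:least}
If $l$ is the least number for which $(*)_l$ fails, then $\CC$ has a ruler and $\Int_l(\CC)$ is infinite.
\end{claim}
\begin{proof}
If $l=0$, then there are arbitrarily large finite closed intervals, and we take $\same=\pt$ and $\step=\neg\pt\land[\B]\pt$.

Let $l=k+1$, and let `class' mean $\approx_k$-class in some $T\in\CC$. By $(*)_k$ and Lemma~\ref{l:rank}(i), no two classes are adjacent. A \emph{$\Gamma$-stretch} is a convex $(k,\Gamma)$-uniform union of classes without a first or last class. Two stretches that share a class share at least two, and so have the same $\Gamma$. The union of any family of stretches with a common class is a stretch, and so is the union of two adjacent $\Gamma$-stretches. Hence $T$ is partitioned into the maximal stretches and the classes that lie in no stretch. Call these sets \emph{cells}. Give each maximal $\Gamma$-stretch the colour $\Gamma$, and all other cells the colour $\emptyset$. Then adjacent cells have different colours.

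This colouring is first-order definable, uniformly over $\CC$. Indeed, $\approx_k$ and the type of the class of a point are definable by $(*)_k$ and finite axiomatisability. A point $x$ has colour $\Gamma\ne\emptyset$ iff there are $u<x<v$, both outside the class of $x$, such that the classes strictly between those of $u$ and $v$ form a $(k,\Gamma)$-uniform order.

The cells lie in $H_{k+1}$ and have finitely many types. Conversely, if a convex subset of $T$ lies in $H_{k+1}$, then each of its pieces lies in a single cell, by Lemma~\ref{l:rank}(ii). Thus a closed interval is in $H_{k+1}$ iff it meets finitely many cells. If the length of sequences of consecutive cells were bounded over $\CC$, then every $\approx_{k+1}$-class would be a sum of boundedly many cells, and $(*)_{k+1}$ would hold. So there is no such bound, and Lemma~\ref{l:stavi}(ii) gives a ruler. Moreover, a closed interval that meets exactly $n$ cells is in $H_{k+1}$ and is not a sum of fewer than $n$ pieces. So $\Int_{k+1}(\CC)$ is infinite.
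\end{proof}

Part (i) follows at once. In part (ii), the claim shows that $(*)_k$ holds for all $k$. Choose $k$ with $\Int(\CC)=\Int_k(\CC)$, and suppose that some $T\in\CC$ has two $\approx_k$-classes. Then its classes are densely ordered. Among the open intervals between two classes, take one in which the set of occurring types is minimal. It is a stretch, and a closed interval joining two of its classes has rank $k+1$, a contradiction. So every $T\in\CC$ is a single $\approx_k$-class, and $\CC$ is small by $(*)_k$.
\end{proof}

\begin{example}
The working hours timeline has closed intervals elementarily equivalent to the sum of $n$ copies of $1+\sh(1)+1$, for every $n$. These orders have rank $1$ and are pairwise non-isomorphic. So $\HShb$ is undecidable over every class that contains this timeline. The case $k=0$ covers every class with arbitrarily large finite closed intervals.
\end{example}

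\subsection{Definable classes}\label{s:def}

We still have to deal with classes whose intervals have unbounded rank. The plan is to insert many separate occurrences of a shuffle of low rank into a shuffle of high rank. The difficulty is that the larger shuffle may absorb them, since $D+Z+D\cong D$ for every constituent $Z$ of $D$. We shall therefore first thin out its constituents. The next lemma shows that two of them suffice to preserve the rank.

\begin{lemma}\label{l:two}
Let $D$ be a proper shuffle of rank $k+1\ge2$. Then $D$ has constituents $Y$ and $Y'$, possibly equal, such that every shuffle of finitely many members of $H_k$ that include $Y$ and $Y'$ has rank $k+1$.
\end{lemma}
\begin{proof}
Some constituent $Y$ has rank $k$. Let $\Gamma$ be the set of types of its $\approx_{k-1}$-classes. By Lemma~\ref{l:rank}(iii), $\Gamma$ is a finite set of types from $H_{k-1}$, and so $Y$ has at least two classes. By (S), in a shuffle with constituent $Y$ no $\approx_{k-1}$-class meets two copies. If all constituents of $D$ were $(k-1,\Gamma)$-uniform, then so would be $D$, giving $D\cong\sh(\Gamma)\in H_k$. Let $Y'$ be a constituent that is not $(k-1,\Gamma)$-uniform.

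Suppose that a shuffle as in the statement lies in $H_k$. One of its finitely many pieces meets two copies, and so contains copies of $Y$ and $Y'$. This piece is not in $H_{k-1}$, so it is a proper shuffle $\sh(\Gamma')$ of rank $k$. The copies of $Y$ and $Y'$ are convex unions of its $\approx_{k-1}$-classes, and hence are $(k-1,\Gamma')$-uniform. Since $Y$ has at least two classes, $\Gamma'=\Gamma$. This contradicts the choice of $Y'$.
\end{proof}

\begin{theorem}[definable classes]\label{t:pump}
If $\CC$ is definable and $\Int(\CC)$ is infinite, then $\Int_k(\CC)$ is infinite for some $k$.
\end{theorem}
\begin{proof}
Let $d$ be the quantifier depth of the defining sentence. We may assume that $\Int(\CC)$ has a member of rank $k+1$ for all $k$ in an infinite set $K$.

\emph{Step 1: a repeatable segment.} Fix $k\in K$. Take $X\in\Int(\CC)$ of rank $k+1$, and a proper shuffle $D_k$ of rank $k+1$ among its pieces. By (F1), a formula $\theta$ defines $\approx_k$ in $X$. Also by (F1), the following is a first-order statement, and it is true in $X$: the formula $\theta$ defines an equivalence with convex classes, and the classes strictly between some two classes form a dense order without endpoints, in which every class is elementarily equivalent to a constituent of $D_k$ and every constituent occurs densely. Hence some $T_k\in\CC$ has a convex subset $\sum_{j\in J}X_j$ whose summands have these properties.

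Colour $j\in J$ by the $\equiv$-class and the $\equiv_d$-class of $X_j$. There are finitely many colours. After shrinking $J$ to an open interval with a minimal set of colours, every colour that occurs is dense. For $i<j$ in $J$, let $O(i,j)$ be the sum over the open interval $(i,j)$. By Ramsey's theorem, there are $j_1<j_2<j_3$ with $O(j_1,j_2)\equiv_d O(j_2,j_3)\equiv_d O(j_1,j_3)$. Put $O_k=O(j_1,j_3)$ and $U_k=X_{j_2}$. By (F3),
\begin{equation}\label{e:idem}
O_k\equiv D_k\qquad\text{and}\qquad O_k+U_k+O_k\equiv_d O_k.
\end{equation}

\emph{Step 2: thinning out.} From each $\equiv_d$-class that contains one of the summands $X_j$, for any $k\in K$, choose one such summand as a \emph{representative}. There are finitely many representatives, so they are elementarily equivalent to term orders of rank at most some $r$. Shrink $K$ to an infinite set on which the $\equiv_d$-classes of $O_k$ and of $U_k$ are constant. Let $U$ be the representative of the latter class, and let $U^\circ\equiv U$ be a term order.

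Choose $k_1<k_2<k_3<k$ in $K$ with $k_1\ge r$. Let $Y,Y'$ be given by Lemma~\ref{l:two} for $D_k$. In $O_k$, replace every summand that is not elementarily equivalent to $Y$ or $Y'$ by its representative, and call the result $O'$. Then $O'\equiv_d O_k$. The replacement depends only on the colour of the summand, so by (F3) we have $O'\equiv D'$, where $D'$ is a shuffle of $Y$, $Y'$ and finitely many orders of rank at most $r$. By Lemma~\ref{l:two}, $D'$ is proper of rank $k+1$.

\emph{Step 3: insertion.} Choose $l\in\{k_1,k_2,k_3\}$ such that neither $Y$ nor $Y'$ has rank $l+1$. Put $Z=U+O_l+U$ and $Z^\circ=U^\circ+D_l+U^\circ$. Then $Z\equiv Z^\circ$, and $Z^\circ$ has rank $l+1$, where $r<l+1\le k$. So $Z^\circ$ lies in $H_k$ but is not isomorphic to a constituent of $D'$. Let
\[
W_n=O'+Z+O'+\dots+Z+O',\qquad W_n^\circ=D'+Z^\circ+D'+\dots+Z^\circ+D',
\]
with $n$ occurrences of $Z$ and $Z^\circ$, respectively. By \eqref{e:idem}, $W_n\equiv_d O_k$. Replacing $O_k$ by $W_n$ in $T_k$ therefore gives a member of $\CC$; note that it is countable if all members of $\CC$ are. Since $W_n\equiv W_n^\circ$, all closed intervals of $W_n^\circ$ are in $\Int_{k+1}(\CC)$.

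By Lemma~\ref{l:rank}(ii), the $\approx_k$-classes of $W_n^\circ$ are the copies in the summands $D'$ and the $n$ summands $Z^\circ$. A closed interval from the first summand to the last has between $n$ and $n+2$ classes isomorphic to $Z^\circ$, since only its two end classes can be truncated. As $n$ is arbitrary, $\Int_{k+1}(\CC)$ is infinite.
\end{proof}

\begin{theorem}[dichotomy]\label{t:main}
Let $\CC$ be a non-empty definable class of linear orders.

\textup{(i)} $\Sat(\CC)$ is \textup{P}-complete if $\CC$ is small, and undecidable otherwise.

\textup{(ii)} If the defining sentence is first-order, then $\Sat(\CC)$ is \textup{P}-complete if $\CC$ has finitely many countable members up to isomorphism, and $\Pi^0_1$-complete otherwise.
\end{theorem}
\begin{proof}
(i) The small case is Theorem~\ref{t:P}. If $\CC$ is not small, then $\Int(\CC)$ is infinite by Theorem~\ref{t:find}(ii). Now apply Theorems~\ref{t:pump}, \ref{t:find}(i) and~\ref{t:ruler}.

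(ii) By (F2) and the L\"owenheim--Skolem theorem, $\CC$ is small iff it has finitely many countable members. If it is not small, then it has a ruler, and compactness gives a countable member with an infinite ascending sequence of consecutive units. So $\Sat(\CC)$ is $\Pi^0_1$-hard. It is in $\Pi^0_1$ because, on reading variables as binary predicates, it reduces to first-order satisfiability.
\end{proof}

\section{Beyond definable classes}

We now show that Theorem~\ref{t:main} fails without definability.

\begin{theorem}[single orders]\label{t:wild}
For every infinite $S\subseteq\mathbb N$, there is a countable order $T_S$ such that $\{T_S\}$ belongs to the third row of Table~\ref{tab} and $\Sat(\{T_S\})$ is Turing equivalent to $S$. Moreover, one computable function is a many-one reduction of $S$ to $\Sat(\{T_S\})$ for all such $S$.
\end{theorem}

Thus every Turing degree occurs. By the time hierarchy theorem and the last assertion, a suitable decidable $S$ makes $\Sat(\{T_S\})$ decidable but not in P.

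The order $T_S$ is built in levels, so that the $n$th program cannot distinguish the building blocks of level $n$. To that program, all higher levels look like a single shuffle. The composition method is not directly available here, because valuations are binary relations. We obtain a substitute from the minimality of canonical models.

\subsection{Replacement}

To each term $t$ we assign a group $G_t$ of automorphisms of the order it denotes. For a sum, take the product of the groups of the summands. For a shuffle, combine the colour-preserving automorphisms of $\mathbb Q$ with the groups of the constituents, acting independently in the copies. By induction on $t$, two tuples lie in the same $G_t$-orbit iff corresponding points come from the same leaf of $t$, and corresponding pairs are ordered alike and separate at the same node of $t$. So there are finitely many orbits of $n$-tuples, and they and their projections can be computed from $t$. With orbits of quadruples in place of types, the proof of Theorem~\ref{t:P} decides $\an{a,b}$-satisfiability, given a program, a term and the orbit of $(a,b)$.

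Fix a flat program $\Pi$. A \emph{label} is a set of its variables that satisfies its non-modal rules. We view a valuation satisfying these rules as a symmetric function $M(x,y)$ with labels as values. The \emph{right fan} of $x$ is the sequence $(M(x,y))_{y\ge x}$, and its \emph{left fan} is $(M(x,y))_{y\le x}$. The rules with $\B,\Bb$ are conditions on right fans, and those with $\E,\Eb$ are conditions on left fans. Whether they hold at a position of a fan depends only on the label there and on the sets of labels before and after it. We say that the position \emph{sees} these two sets.

A \emph{local model} on a term $t$ consists of a labelling of the intervals of its order and, for each point $x$, two sets of labels $o^+(x)$ and $o^-(x)$. We require that these data are $G_t$-invariant, and that the modal rules hold at all positions of all fans when the labels in $o^+(x)$ and $o^-(x)$ are deemed to occur beyond the far ends of the right and left fans of $x$, respectively.

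The \emph{signature} of $x$ is the quadruple consisting of $o^+(x)$, $o^-(x)$ and the sets of labels in the two fans of $x$. The \emph{range} of a local model is the set of signatures of its points. The \emph{$\Pi$-profile} of $t$ is the set of ranges of its local models. For fixed $\Pi$ there are finitely many profiles. By invariance, the profile can be computed from $\Pi$ and $t$.

Call a convex set $X\subseteq T$ \emph{mobile} if, for every finite $P\subseteq T\setminus X$, some automorphism of $T$ fixes $P$ pointwise and moves $X$ entirely to the right of itself. The inverse then moves $X$ entirely to the left. Every copy in a convex shuffle is mobile.

\begin{lemma}\label{l:repl}
Let $T=\sum_{j\in J}X_j$ and $T'=\sum_{j\in J}X'_j$. Suppose that, for each $j$, either $X_j=X'_j$ is a single \emph{retained} point, or $X_j$ and $X'_j$ are mobile in $T$ and $T'$ and are given by terms with the same $\Pi$-profile. If $a\le b$ are retained points, then $\Pi$ is $\an{a,b}$-satisfiable in $T$ iff it is $\an{a,b}$-satisfiable in $T'$.
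\end{lemma}
\begin{proof}
By symmetry, one direction suffices. Suppose that the canonical model $M$ on $T$ satisfies $\Pi$. Let $X$ be one of the mobile summands, and let $y,z\notin X$. Mobility with $P=\{a,b,y,z\}$ and the invariance of $M$ give the following.
\begin{itemize}
\item[$(\dagger)$] Every label $M(y,x)$ with $x\in X$ also occurs in the same fan of $y$ on both sides of $X$, at positions not separated from $X$ by $z$.
\end{itemize}
In particular, in this fan all positions in $X$ see the same sets, namely the labels before $X$ and the labels after $X$.

The restriction of $M$ to $X$ is a local model, with $o^\pm(x)$ the sets of labels at the positions outside $X$ in the fans of $x$. It is invariant because automorphisms of $X$ extend to $T$ by the identity.

\begin{claim}\label{c:swap}
If $x,x'\in X$ have the same signature, then $M(x,y)=M(x',y)$ for all $y\notin X$.
\end{claim}
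\begin{proof}
Exchange $M(x,y)$ and $M(x',y)$ for all $y\notin X$. In a fan of a point $y\notin X$, this permutes the labels over $X$, and by $(\dagger)$ the rules still hold. In the fans of $x$ and $x'$, it exchanges the parts outside $X$. As the signatures agree, each position sees the same sets as it did in its original fan. No other fan changes, and neither does $M(a,b)$. So the new valuation satisfies $\Pi$. Since $M$ is least, $M(x,y)\subseteq M(x',y)\subseteq M(x,y)$.
\end{proof}

For each mobile summand $X_j$, choose a local model $M_j$ on $X'_j$ with the same range as the restriction of $M$ to $X_j$. For $x\in X'_j$, choose $f(x)\in X_j$ with the same signature as $x$. Let $f$ fix the retained points. Define $M'(x,y)=M_j(x,y)$ if $x$ and $y$ lie in the same mobile summand $X'_j$, and $M'(x,y)=M(f(x),f(y))$ otherwise.

Let $x\in X'_j$ be any point of $T'$. Compare its right fan in $M'$ with the right fan of $f(x)$ in $M$. For every $i\ge j$, the same set of labels occurs over $X'_i$ as over $X_i$. This is trivial if $X_i$ is a retained point. Otherwise, for $i=j$ it is part of the signature, and for $i>j$ it follows from Claim~\ref{c:swap}, since $f(X'_i)$ contains a point of every signature in $X_i$.

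If $x$ is not retained, the labels beyond $X'_j$ therefore form the set $o^+(x)$, and so the rules hold at the positions in $X'_j$. Every other position $y$ carries the same label as the position $f(y)$ and, by $(\dagger)$, sees the same sets. Left fans are symmetric, and $M'(a,b)=M(a,b)$. So $M'$ satisfies $\Pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:wild}}

\emph{The order.} By (S), an order that is $\sqsubseteq$-incomparable with all constituents of a shuffle is incomparable with the shuffle. Hence, if $\cA$ is a $\sqsubseteq$-antichain with $m\ge4$ members, then the orders $\sh(X,Y)$ for two-element subsets $\{X,Y\}\subseteq\cA$ form an antichain with $\binom m2>m$ members. Starting from four terms and iterating, we obtain arbitrarily large antichains of terms built from these four by shuffles alone. At each stage at most twelve terms fail to involve all four, because three terms only ever produce three.

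Let $\Pi_0,\Pi_1,\dots$ be an effective list of all flat programs. The terms $\sh(1),\dots,\sh(4)$ form an antichain $\cA_{-1}$, as one sees from the sizes of their maximal finite convex subsets. Given $\cA_{n-1}$, iterate the above operation until the current antichain contains five terms that involve all members of $\cA_{n-1}$ and have the same $\Pi_n$-profile. Let four of them form $\cA_n$, and call the fifth $F_n$. This construction is effective, and all its terms are shuffles. For $m>n$, the term $F_m$ is built from the members of $\cA_n$ by shuffles alone and involves all four. In particular, the $F_n$ form an antichain. Put
\[
T_S=\sh(F_n)_{n\in S}.
\]
Then $F_n\sqsubseteq T_S$ iff $n\in S$.

Fix a closed interval $I_n$ of $F_n$ that meets two copies, so that $I_n\sqsubseteq F_n\sqsubseteq I_n$. The $I_n$ are pairwise non-isomorphic, and
\begin{equation}\label{e:code}
n\in S\quad\text{iff}\quad T_S\text{ has a closed interval isomorphic to }I_n.
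\end{equation}
So $\Int(\{T_S\})$ is infinite, and $T_S$ is not a term order.

\smallskip
\emph{Reducing satisfiability to $S$.} Fix $n$ and some $A\in\cA_n$. The \emph{blocks} of $T_S$ are the copies of $F_n$, together with the copies of members of $\cA_n$ from which the copies of $F_m$, $m>n$, are built. Given $a\le b$, replace by $A$ every block that contains neither $a$ nor $b$, and retain all other points. Each replaced block is a copy in a convex shuffle both before and after the replacement: restrict the enclosing shuffle to an open range of rationals whose copies avoid $a$ and $b$. By Lemma~\ref{l:repl}, the replacement does not affect the $\an{a,b}$-satisfiability of $\Pi_n$.

As $A$ is a shuffle, every non-empty countable sum of copies of $A$ is isomorphic to $A$. So a copy of $F_m$, $m\ge n$, that contains neither $a$ nor $b$ turns into $A$. Let $Q$ be the shuffle of $A$ and the $F_m$ with $m\in S$, $m<n$. The new order has one of the forms
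\[
Q+V+Q\quad(a,b\in V),\qquad Q+V+Q+V'+Q\quad(a\in V,\ b\in V').
\]
Here each of $V$ and $V'$ is one of the following, with $X,X'\in\cA_n$:
\begin{itemize}
\item $F_m$, where $m\in S$ and $m\le n$;
\item $A+X+A$, with its marked point or points in $X$;
\item in the first form only, $A+X+A+X'+A$, with $a\in X$ and $b\in X'$.
\end{itemize}
Conversely, every such configuration arises from some $a\le b$ in $T_S$, because $S$ has an element $m>n$ and $F_m$ contains blocks $X<X'$ of any two given kinds. These configurations give finitely many terms and orbits of pairs, computable from $n$ and $S\cap[0,n]$. So a single algorithm decides from $n$ and $S\cap[0,n]$ whether $\Pi_n$ is satisfiable in $T_S$.

\smallskip
\emph{Reducing $S$ to satisfiability.} Fix $m$. By \eqref{e:code} and (F1), there is a first-order sentence, independent of $S$, that holds in $T_S$ iff $m\in S$. By Lemma~\ref{l:stavi}(i), some variable-free $\alpha$ defines the set of all points if this sentence is true, and the empty set otherwise. Flattening the program $\init\land\neg\alpha\to\bot$, we see that there is an $n$ such that
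\[
\text{for all infinite $S$:}\qquad \Pi_n\text{ is satisfiable in }T_S\quad\text{iff}\quad m\in S.
\]
For given $m$ and $n$, this condition can be checked by running the above algorithm for all subsets of $[0,\max(m,n)]$. So a suitable $n$ can be found from $m$ by search. This is the required many-one reduction.

\smallskip
\emph{The third row.} Since $\Sat(\{T_{\mathbb N}\})$ is decidable, every $\Int_k(\{T_{\mathbb N}\})$ is finite, by Theorems~\ref{t:ruler} and~\ref{t:find}(i). A closed interval of $T_S$ that meets two copies has a convex subset isomorphic to $T_S$, and so is not a term order. Hence $\Int(\{T_S\})\subseteq\Int(\{T_{\mathbb N}\})$, and every $\Int_k(\{T_S\})$ is finite. \qed

\section{Conclusions and open problems}

Over definable classes of timelines, $\HShb$ is tractable exactly when the class is small, and it is undecidable in every other case. Thus the contrast between dense and discrete time found in~\cite{B17} is an instance of a boundary drawn by $\aleph_0$-categoricity. For arbitrary classes, the first two rows of Table~\ref{tab} remain valid. In the third row every Turing degree occurs, and we have no criterion for decidability there. Our decidable examples come with very slow algorithms, which leaves the following question open.

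\begin{question}
Is there a class $\CC$, necessarily not definable, that is not small but has $\Sat(\CC)$ in P?
\end{question}

Theorem~\ref{t:P} also covers the core fragment of $\HShb$, whose clauses are binary. Our lower bounds, however, use conjunctions in rule bodies.

\begin{question}
Is there a definable class that is not small but over which the core fragment of $\HShb$ is decidable?
\end{question}

\end{document}
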